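\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathrm{C}^*}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sZ}{\mathsf{Z}}
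\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}

\title{Sauvageot--Thouvenot entropy equals Connes--Narnhofer--Thirring entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the dynamical entropy of Connes, Narnhofer and Thirring agrees with the entropy of Sauvageot and Thouvenot for every automorphism of a unital $\C$-algebra and every invariant state. This was known for nuclear $\C$-algebras and injective von Neumann algebras. We show moreover that commutative channels suffice to compute the entropy. The power formula, concavity in the state and additivity with respect to classical tensor factors follow without any approximation hypothesis. The proof uses a measure-theoretic colouring reminiscent of the coloured approach to entropy of Jacelon and Neagu.
\end{abstract}

\maketitle

\section*{Introduction}

Kolmogorov--Sinai entropy was extended to finite von Neumann algebras by Connes and St{\o}rmer \cite{CS}, and to arbitrary $\C$-dynamical systems $(A,\varphi,\alpha)$ by Connes, Narnhofer and Thirring \cite{CNT}. The resulting invariant $h_\varphi(\alpha)$ measures the information that can be collected by observing the system repeatedly through one fixed \emph{channel}, that is, a unital completely positive map from a finite-dimensional $\C$-algebra into $A$.

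In 1992, Sauvageot and Thouvenot \cite{ST} proposed a definition with no finite-dimensional algebras in it. They couple the system to a classical stationary process $\xi$ and maximise the quantity $h(\xi)-H(\xi\mid A)$, the entropy of the process less the uncertainty about its present value that remains when all of $A$ is known. Their entropy $h^\ST_\varphi(\alpha)$ agrees with $h_\varphi(\alpha)$ for nuclear $\C$-algebras and for injective von Neumann algebras (see \cite{ST}, \cite[Chapter 5]{NS} and the survey \cite{Stormer}). The proof uses the completely positive approximation property to replace $A$ by a channel in the term $H(\xi\mid A)$. To our knowledge, it has remained open whether the two entropies agree in general. We show that they do.

\begin{intro}\label{thm:A}
Let $A$ be a unital $\C$-algebra, $\alpha$ an automorphism of $A$ and $\varphi$ an $\alpha$-invariant state. Then
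\[
h_\varphi(\alpha)=h^\ST_\varphi(\alpha)=\sup_\gamma h_\varphi(\gamma;\alpha),
\]
where $\gamma$ ranges over the channels into $A$ with commutative domain.
\end{intro}

No separability, exactness, faithfulness or ergodicity is assumed. The second equality says that a single measurement with finitely many outcomes, repeated in time, detects the entropy to any desired accuracy. We do not know of an earlier proof of this even for nuclear $A$.

Several formal properties of $h_\varphi(\alpha)$ are usually established using approximating nets of channels (see \cite{CNT} and \cite[Chapter 3]{NS}). Theorem~\ref{thm:A} removes the need for such nets.

\begin{intro}\label{thm:B}
Let $(A,\varphi,\alpha)$ be as in Theorem~\ref{thm:A}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h_\varphi(\alpha^k)=|k|h_\varphi(\alpha)$ for every nonzero $k\in\zz$.
\item The function $\varphi\mapsto h_\varphi(\alpha)$ is concave on the invariant states.
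\item If $S$ is an automorphism of a standard probability space $(\Omega',\nu)$, acting on $L^\infty(\Omega',\nu)$, then $h_{\varphi\otimes\nu}(\alpha\otimes S)=h_\varphi(\alpha)+h_\nu(S)$.
\end{enumerate}
\end{intro}

Our argument has a parallel in the work of Jacelon and Neagu \cite{JN} on the topological entropy of Voiculescu and Brown. They split approximations into \emph{colours}, within each of which orthogonality is preserved. They then prove a variational principle by building one approximation out of several coloured pieces, at a cost in size that disappears in the exponential growth rate. Our colourings concern couplings. The long blocks of $\xi$ can be coloured so that the states of $A$ attached to the blocks of any one colour are almost orthogonal, and hence can be told apart by a measurement. The number of colours is no longer bounded, but its growth rate is at most $H(\xi\mid A)$, the very term that Sauvageot and Thouvenot subtract (Section~\ref{sect:colouring}).

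The difficulty is that different colours need different measurements, and without nuclearity there may be no channel containing them all. We overcome this by separating the colours in time. Measurements for prescribed colours at distant random times can be performed jointly, provided that a bounded amount of classical information is supplied (Section~\ref{sect:joint}). We then recode $\xi$ so that each block is handed to a time translate of the joint measurement which expects the right colour in the right place. The supplementary information is conveyed through $A$ itself, on a rare event. For blocks of length $k$, all of this costs only $O(\log k)$ per block (Section~\ref{sect:variational}).

Several of our tools come from information theory. The colouring is a form of compression with quantum side information, as in Devetak and Winter \cite{DW}. We use the pretty good measurement \cite{HW,BK}, an inequality of Hayashi and Nagaoka \cite{HN}, and the recovery maps and resolvent method of Petz \cite{Petz}. Conditioning on randomly chosen variables until their effect saturates is a device familiar from \cite{RT,BH}. Proposition~\ref{prop:list} is a conditional relative of the quantum Shannon--McMillan theorems \cite{HP,BKSS}.

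\subsection*{Organisation}
Section~\ref{sect:prelim} contains the definitions and the facts about densities that we need. Section~\ref{sect:rates} proves the inequality $h_\varphi(\alpha)\le h^\ST_\varphi(\alpha)$. Sections~\ref{sect:colouring} and~\ref{sect:joint} construct the colouring and the joint measurement. Theorem~\ref{thm:A} is proved in Section~\ref{sect:variational} and Theorem~\ref{thm:B} in Section~\ref{sect:permanence}. Some questions are collected in Section~\ref{sect:questions}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notation}
\begin{itemize}
\item Throughout, $(A,\varphi,\alpha)$ is as in Theorem~\ref{thm:A} and $M=A^{**}$. Positive functionals on $A$ are regarded as normal functionals on $M$.
\item A \emph{measurement} is a finite family of positive elements of $M$ with sum at most $1$. Any missing mass is regarded as an additional outcome.
\item A \emph{variable} is a measurable function with finitely many values. Shannon entropy is denoted by $H$, and $\eta(p)=-p\log p-(1-p)\log(1-p)$.
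\item $S(\psi,\rho)$ is Araki's relative entropy of positive functionals, which for matrices equals $\tr\psi(\log\psi-\log\rho)$. We refer to \cite{OP} for its properties.
\end{itemize}

\subsection{Couplings and entropy}

A \emph{stationary coupling} consists of an automorphism $T$ of a standard probability space $(\Omega,\mu)$ and a state $\lambda$ on $A\otimes L^\infty(\Omega,\mu)$, with marginals $\varphi$ and $\mu$, that is invariant under $a\otimes f\mapsto\alpha(a)\otimes(f\circ T)$. For an event $E$, put
\[
\lambda[E]=\lambda(\,\cdot\otimes1_E).
\]
This is a positive functional on $A$ of norm $\mu(E)$. For a variable $X$, we write $X_t=X\circ T^t$ and $X_{[m,n]}=(X_m,\dots,X_n)$, and we denote the entropy of the process $(X_t)$ by $h(X)$. If $\Omega$ is compact and metrisable, then an invariant state on $A\otimes C(\Omega)$ with first marginal $\varphi$ extends to a stationary coupling. Any coupling can be enlarged by taking its product with a classical system.

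The conditional entropy of a variable $X$, given $A$ and a variable $Y$, is
\[
H(X\mid A,Y)=-\sum_{x,y}S\bigl(\lambda[X=x,Y=y],\lambda[Y=y]\bigr).
\]
We omit $Y$ if it is constant. For a channel $\gamma$, we define $H(X\mid\gamma,Y)$ by composing all the functionals with $\gamma$. These quantities are nonnegative, obey the chain rule in the classical variables, and decrease when $Y$ is refined. Furthermore,
\[
H(X\mid A,Y)\le H(X\mid\gamma,Y)\le H(X\mid Y).
\]
A measurement $(\Pi_y)$ has a joint distribution with the events of $\Omega$, given by $\lambda[E](\Pi_y)$. If the $\Pi_y$ lie in $A$, they define a commutative channel $\gamma$, and $H(X\mid\gamma)$ is the Shannon conditional entropy of $X$ given the outcome.

\begin{defn}[\cite{CNT}]\label{defn:CNT}
A finite decomposition $\varphi=\sum\varphi_{i_1\dots i_n}$ into positive functionals is a coupling (without dynamics) of $A$ with variables $I_1,\dots,I_n$. For channels $\gamma_1,\dots,\gamma_n$, put
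\[
H_\varphi(\gamma_1,\dots,\gamma_n)=\sup\Bigl(H(I_1,\dots,I_n)-\sum_jH(I_j\mid\gamma_j)\Bigr),
\]
the supremum being over all such decompositions. This function is symmetric and subadditive, and does not decrease when channels are added. One defines
\[
h_\varphi(\gamma;\alpha)=\lim_{n\to\infty}\frac1nH_\varphi(\gamma,\alpha\circ\gamma,\dots,\alpha^{n-1}\circ\gamma),\qquad h_\varphi(\alpha)=\sup_\gamma h_\varphi(\gamma;\alpha).
\]
\end{defn}

\begin{defn}[\cite{ST}]
The \emph{Sauvageot--Thouvenot entropy} $h^\ST_\varphi(\alpha)$ is the supremum of $h(\xi)-H(\xi\mid A)$ over all stationary couplings and all variables $\xi$.
\end{defn}

Taking $I_j=Y_j$ in Definition~\ref{defn:CNT} shows that, for every variable $Y$ of a stationary coupling and every channel $\gamma$,
\begin{equation}\label{eq:lower}
h_\varphi(\gamma;\alpha)\ge h(Y)-H(Y\mid\gamma).
\end{equation}

\subsection{Densities}

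We identify normal functionals on a von Neumann algebra $M$ with their densities in the Haagerup space $L^1(M)$ (see \cite{Hiai}), and write $s(\rho)$ for the support of $\rho$. We will use the following known facts.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $0\le\psi\le\rho$, there is a unique $K\in Ms(\rho)$ with $K\rho^{1/2}=\psi^{1/2}$. Moreover, $F=K^*K$ is the unique element of $s(\rho)Ms(\rho)$ with $\psi=\rho^{1/2}F\rho^{1/2}$.

\item\label{D2} The formula $\langle a,b\rangle_\rho=\tr(\rho^{1/2}a\rho^{1/2}b)$ defines a positive semidefinite form on the self-adjoint part of $M$. By H\"older's inequality,
\[
\|a\|_\rho^2\le\rho(a^2),\qquad\|\rho^{1/2}a\rho^{1/2}\|_1\le\rho(1)^{1/2}\|a\|_\rho.
\]
The function $\rho\mapsto\|a\|_\rho^2$ is positively homogeneous and concave (Lieb concavity; see \cite{Araki76,Kosaki82}). It is therefore superadditive and monotone.

\item\label{D3} Suppose that $\psi\le\rho\le c\psi$. Then $J=\log\rho-\log\psi$ is an element of $s(\psi)Ms(\psi)$ with $0\le J\le\log c$ \cite{Araki73}. If $\Delta$ is the relative modular operator of $\rho$ and $\psi$ on $\overline{M\psi^{1/2}}$, then $(\log\Delta)\psi^{1/2}=J\psi^{1/2}$ and $\psi(J)=-S(\psi,\rho)$. For $t>0$,
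\begin{equation}\label{eq:kosaki}
\inf_{b\in M}\bigl(\psi(|1-b|^2)+t^{-1}\rho(bb^*)\bigr)=\langle\psi^{1/2},\Delta(\Delta+t)^{-1}\psi^{1/2}\rangle,
\end{equation}
and $b\psi^{1/2}\to t(\Delta+t)^{-1}\psi^{1/2}$ along any minimising sequence (see \cite{Kosaki86} and \cite[Chapter 5]{OP}).
\end{enumerate}

Finally, if $0\le a\le1$, $a\le B$ and $B$ is invertible, then \cite[Lemma 2]{HN}
\begin{equation}\label{eq:HN}
1-B^{-1/2}aB^{-1/2}\le2(1-a)+4(B-a).
\end{equation}
This is valid in any unital $\C$-algebra. Indeed, with $b=B-a$, the left-hand side is $B^{-1/2}bB^{-1/2}\le2b+2(1-B^{1/2})^2$, and $B^{1/2}\ge a$.

\section{Conditional entropy rates}\label{sect:rates}

The results of this section are essentially due to Sauvageot and Thouvenot. We include proofs to make clear that no hypothesis on $A$ is needed. By subadditivity, the limit $h(\xi\mid A)=\lim_l\frac1lH(\xi_{[0,l-1]}\mid A)$ exists and is at most $H(\xi\mid A)$.

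A \emph{phase of period $l$} is a uniformly random coset $\phi$ of $l\zz$ in $\zz$, independent of the given coupling, with the dynamics $\phi\mapsto\phi-1$.

\begin{lemma}\label{lem:rate}
We have $h^\ST_\varphi(\alpha)=\sup\bigl(h(\xi)-h(\xi\mid A)\bigr)$, the supremum being over all stationary couplings and variables.
\end{lemma}

\begin{proof}
One inequality is clear. For the other, adjoin a phase $\phi$ of period $l$. Put $Y_j=\xi_{[j,j+l-1]}$ if $j\in\phi$, and $Y_j=*$ otherwise. Then $h(Y)\ge h(\xi)$ and $H(Y\mid A)\le\eta(1/l)+\frac1lH(\xi_{[0,l-1]}\mid A)$. Now let $l\to\infty$.
\end{proof}

\begin{prop}\label{prop:easy}
We have $h_\varphi(\alpha)\le h^\ST_\varphi(\alpha)$.
\end{prop}

\begin{proof}
Fix $\eps>0$ and a channel $\gamma$ with domain $B$. Write $h=h_\varphi(\gamma;\alpha)$ and $\gamma_j=\alpha^j\circ\gamma$. For each $n$, choose a decomposition with variables $I_0,\dots,I_{n-1}$ such that
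\begin{equation}\label{eq:value}
\sum_j\bigl(H(I_j)-H(I_j\mid\gamma_j)\bigr)-\Bigl(\sum_jH(I_j)-H(I_0,\dots,I_{n-1})\Bigr)
\end{equation}
is at least $nh-1$. Partition the state space of $B$ into finitely many cells such that the von Neumann entropy varies by at most $\eps$ on the convex hull of each. Merge two values of $I_j$ whenever the corresponding conditional states on $B$ lie in the same cell. This lowers each term of the first sum by at most $\eps$, and does not increase the last bracket. We may thus assume that all the $I_j$ take values in a finite set independent of $n$, and that \eqref{eq:value} is at least $n(h-\eps)-1$.

The number $H(I_j\mid\gamma_j)$ is a continuous function of the tuple $(\lambda[I_j=x]\circ\gamma_j)_x$, which lies in a fixed compact convex set. Partition this set into finitely many cells such that the function varies by at most $\eps$ on the convex hull of each, and let $\kappa_j$ be the (nonrandom) cell of the $j$th tuple. Extend $\xi_j=(I_j,\kappa_j)$ by constants to all $j\in\zz$. Average the resulting coupling over the shifts by $0,\dots,n-1$, and pass to a weak$^*$ limit along a subnet on which the limits below exist.

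We obtain a stationary coupling with a variable $\xi=(I,\kappa)$. By concavity and subadditivity of Shannon entropy, it satisfies
\[
\frac1lH(I_{[0,l-1]}\mid\kappa_{[0,l-1]})\ge\lim_n\frac1nH(I_0,\dots,I_{n-1})\quad(l\in\N),
\]
and by the choice of the cells,
\[
H(I\mid\gamma,\kappa)\le\lim_n\frac1n\sum_jH(I_j\mid\gamma_j)+\eps.
\]
As $l\to\infty$, the left-hand side of the first inequality tends to $h(\xi)-h(\kappa)$. Since $h(\xi\mid A)\le h(\kappa)+H(I\mid\gamma,\kappa)$, it follows that $h(\xi)-h(\xi\mid A)\ge h-2\eps$. Lemma~\ref{lem:rate} finishes the proof.
\end{proof}

\section{Colouring a stationary process}\label{sect:colouring}

In this section, $\xi$ is the zeroth coordinate of a stationary coupling on $\sS^\zz$, where $\sS$ is a finite set. We call $\xi$ \emph{noisy} if there is $\delta>0$ such that
\begin{equation}\label{eq:noisy}
\lambda(b1_{\{\xi_0=x\}})\ge\delta\lambda(b)
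\end{equation}
for all $x\in\sS$ and all positive $b\in A\otimes C(\sS^{\zz\setminus\{0\}})$.

Any process can be made noisy: replace each symbol, independently and with probability $p$, by a uniformly random one. This changes each of $h(\xi)$ and $H(\xi\mid A)$ by at most $\eta(p)+p\log|\sS|$. Hence $h^\ST_\varphi(\alpha)$ can be computed using noisy processes only.

\begin{prop}\label{prop:list}
Let $\xi$ be noisy and $\eps>0$. The coupling can be enlarged by a $T$-invariant variable $\Theta$, and numbers $R_\theta\ge0$ can be chosen, so that
\[
\int R_\Theta\,d\mu\le H(\xi\mid A)+\eps
\]
and the following holds. For all sufficiently large $k$, there are projections $P_{\theta,u}\in M$, $u\in\sS^k$, such that
\[
\sum_uP_{\theta,u}\le e^{kR_\theta}\ \text{ for all }\theta,\qquad\sum_{\theta,u}\lambda[\Theta=\theta,\xi_{[0,k-1]}=u](1-P_{\theta,u})\le\eps.
\]
\end{prop}

\begin{proof}
Let $(\mathcal H,\pi,\zeta)$ be the GNS triple of $\lambda$ on $\fB=A\otimes C(\sS^\zz)$. Let $U$ be the unitary that fixes $\zeta$ and implements the dynamics, and let $E_0$ be the projection onto the $U$-fixed vectors. Choose a maximal abelian $^*$-subalgebra $\cD$ of $(\pi(\fB)\cup\{U\})'$.

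\emph{Step 1: invariant variables.} A finite partition of unity $(d_\theta)$ by projections in $\cD$ enlarges the coupling by an invariant variable $\Theta$, via
\[
\lambda[E,\Theta=\theta](a)=\langle d_\theta\zeta,\pi(a\otimes1_E)d_\theta\zeta\rangle
\]
for cylinder sets $E$. The vector $d_\theta\zeta$ is fixed by $U$. By the mean ergodic theorem, it is therefore a limit of vectors $\pi(b_n)\zeta$ with $b_n\in A\otimes C(\sS^{\N})$, obtained by averaging distant translates of local elements. If $E$ depends only on negative coordinates, we can apply \eqref{eq:noisy} to $b_n^*(a\otimes1_E)b_n$ for $a\ge0$, and we get
\begin{equation}\label{eq:dom}
\lambda[E,\Theta=\theta,\xi_0=x]\ge\delta\lambda[E,\Theta=\theta].
\end{equation}

\emph{Step 2: convergence of the conditional information.} The pairs $\iota=(L,\Theta)$, with $L\ge0$ and $\Theta$ as above, form a directed set. Put
\[
\fB_\iota=A\otimes C(\sS^{[-L,0]})\otimes\operatorname{span}\{d_\theta\}.
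\]
We denote the natural representation of $\fB_\iota$ on $\mathcal H$, and its normal extension to the bidual, by $\pi$. Define a positive functional $\sigma$ on $\bigcup_\iota\fB_\iota$ by $\sigma(\sum_xb_x1_{\{\xi_0=x\}})=\sum_x\lambda(b_x)$, where the $b_x$ do not involve $\xi_0$. By \eqref{eq:dom}, $\lambda\le\sigma\le\delta^{-1}\lambda$.

Let $J_\iota$ and $\Delta_\iota$ be given by \ref{D3} for the restrictions of $\lambda$ and $\sigma$ to $\fB_\iota$. We view $\Delta_\iota$ as an operator on $\overline{\pi(\fB_\iota)\zeta}$. Then
\begin{equation}\label{eq:meanJ}
\lambda(J_\iota)=H(\xi_0\mid A,\xi_{[-L,-1]},\Theta)\le H(\xi\mid A).
\end{equation}
Let $\cN$ be the von Neumann algebra generated by all the $\pi(\fB_\iota)$, and let $p\in\cN$ be the projection onto $\overline{\cN'\zeta}$. We claim that $\pi(J_\iota)\zeta$ converges to a vector $v\in p\mathcal H$.

As $\sigma\le\delta^{-1}\lambda$, the functional $\sigma$ is implemented by a vector in $\cN'\zeta$. It thus extends normally to $\cN$, with $\sigma(1-p)=0$. For $t>0$ and $b\in\cN$, put
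\[
\Phi_t(b)=\|\zeta-b\zeta\|^2+t^{-1}\sigma(bb^*).
\]
By Kaplansky's density theorem, the infima of $\Phi_t$ over the algebras $\pi(\fB_\iota)$ decrease to its infimum over $\cN$. By the parallelogram law, $b\zeta$ converges along any minimising net in $\cN$. The limit lies in $p\mathcal H$, because $\Phi_t(pb)=\Phi_t(b)-\|(1-p)b\zeta\|^2$. So by \ref{D3}, the vectors $(\Delta_\iota+t)^{-1}\zeta$ converge to a vector in $p\mathcal H$. They are equicontinuous in $t$, so the convergence is locally uniform on $(0,\infty)$.

Now
\[
\pi(J_\iota)\zeta=\int_0^\infty\bigl((1+t)^{-1}-(\Delta_\iota+t)^{-1}\bigr)\zeta\,dt.
\]
We have $\|\Delta_\iota^{1/2}\zeta\|^2\le\sigma(1)=|\sS|$, and $\|\Delta_\iota^{-1/2}\zeta\|\le1$ since $\lambda\le\sigma$. Also,
\[
\Bigl|\frac1{1+t}-\frac1{s+t}\Bigr|\le\frac{s^{1/2}+s^{-1/2}}{2t^{1/2}(1+t)}\qquad(s>0).
\]
Thus the integrands have a common integrable bound, and the claim follows.

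\emph{Step 3: averaging.} Let $y\in\cN'$. Any weak limit point of $\frac1n\sum_{j=1}^nU^jyU^{-j}$ commutes with $U$, with $\cD$ and with $\pi(A\otimes C(\sS^{(-\infty,m]}))$ for every $m$. By maximality, it belongs to $\cD$. Hence $E_0y\zeta\in\cD\zeta$, and so $E_0v\in\overline{\cD\zeta}$. For positive $d\in\cD$,
\[
\langle d\zeta,E_0v\rangle=\lim_\iota\langle d\zeta,\pi(J_\iota)\zeta\rangle\in[0,\langle d\zeta,\zeta\rangle\log\delta^{-1}].
\]
Therefore $E_0v=R\zeta$ for a positive $R\in\cD$, and $\langle\zeta,R\zeta\rangle\le H(\xi\mid A)$ by \eqref{eq:meanJ}.

Choose $L_0$, $\Theta$ and $\tilde R=\sum_\theta\tilde R_\theta d_\theta\ge0$ such that $\|R-\tilde R\|\le\eps^2$ and $\|\pi(J_{(L,\Theta)})\zeta-v\|\le\eps^2$ for all $L\ge L_0$. Consider the positive functionals
\[
\lambda_\theta=\bigl(\lambda[\Theta=\theta,\xi_{[0,k-1]}=u]\bigr)_u,\qquad\sigma_\theta=\bigl(\lambda[\Theta=\theta]\bigr)_u
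\]
on $M\otimes C(\sS^k)$, and put $J^{(k)}=\bigoplus_\theta(\log\sigma_\theta-\log\lambda_\theta)$. By telescoping and stationarity,
\[
\pi(J^{(k)})\zeta=\sum_{j=0}^{k-1}U^j\pi(J_{(j,\Theta)})\zeta.
\]
For large $k$, the mean ergodic theorem then gives $\|(k^{-1}\pi(J^{(k)})-\tilde R)\zeta\|\le3\eps^2$. Let $\nu_\theta$ be the spectral measure, in the vector $\lambda_\theta^{1/2}$, of the relative modular operator of $\sigma_\theta$ and $\lambda_\theta$. By \ref{D3}, we have shown that
\begin{equation}\label{eq:variance}
\sum_\theta\int(k^{-1}\log s-\tilde R_\theta)^2\,d\nu_\theta(s)\le9\eps^4.
\end{equation}

\emph{Step 4: the projections.} Put $t_\theta=e^{k(\tilde R_\theta+2\eps)}$. By \eqref{eq:variance} and Chebyshev's inequality, for large $k$,
\[
\sum_\theta\int\frac s{s+t_\theta}\,d\nu_\theta(s)\le9\eps^2+e^{-k\eps}<10\eps^2.
\]
Write $\lambda_{\theta,u}$ for the components of $\lambda_\theta$. By \eqref{eq:kosaki}, there are $b_{\theta,u}\in M$ such that, with $B_\theta=\sum_ub_{\theta,u}b_{\theta,u}^*$,
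\[
\sum_{\theta,u}\lambda_{\theta,u}\bigl(|1-b_{\theta,u}|^2+t_\theta^{-1}B_\theta\bigr)\le10\eps^2.
\]
Define
\[
Q_\theta=1_{[0,t_\theta]}(B_\theta),\qquad c_{\theta,u}=Q_\theta b_{\theta,u},\qquad P_{\theta,u}=1_{[\eps,\infty)}(c_{\theta,u}c_{\theta,u}^*).
\]
Then $\sum_uP_{\theta,u}\le\eps^{-1}Q_\theta B_\theta\le t_\theta/\eps$. Dropping the subscripts, we have $|1-c|^2\le(1-Q)+|1-b|^2\le t^{-1}B+|1-b|^2$ and
\[
1-P\le2c^*(1-P)c+2|1-c|^2\le2\eps+2|1-c|^2.
\]
Hence $\sum_{\theta,u}\lambda_{\theta,u}(1-P_{\theta,u})\le2\eps+20\eps^2$. Finally, set $R_\theta=\tilde R_\theta+3\eps$. Then $t_\theta/\eps\le e^{kR_\theta}$ for large $k$, and $\int R_\Theta\,d\mu\le H(\xi\mid A)+\eps^2+3\eps$. Since $\eps$ was arbitrary, this proves the proposition.
\end{proof}

\begin{defn}
Let $X$ be a variable with values in $\sX$. An \emph{$\eps$-colouring} of $X$ is a map $c$ from $\sX$ to a finite set $\sC$ for which there are measurements $(D^w_x)_{x\in\sX}$, $w\in\sC$, such that
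\[
\sum_x\lambda[X=x]\bigl(1-D^{c(x)}_x\bigr)\le\eps.
\]
\end{defn}

\begin{cor}\label{cor:colour}
In the situation of Proposition~\ref{prop:list}, let $k$ be large and put $N_\theta=\lceil e^{kR_\theta}/\eps\rceil$. Then $X=(\Theta,\xi_{[0,k-1]})$ has a $10\eps$-colouring of the form $c(\theta,u)=(\theta,c_\theta(u))$, where $c_\theta(u)\in\{1,\dots,N_\theta\}$.
\end{cor}

\begin{proof}
Choose the numbers $c_\theta(u)$ independently and uniformly. Put $B_w=\eps+\sum_{c(x)=w}P_x$. Define $D_x^w=B_w^{-1/2}P_xB_w^{-1/2}$ if $c(x)=w$, and $D^w_x=0$ otherwise. The expectation of $B_{c(x)}-P_x$ is at most $2\eps$. By \eqref{eq:HN}, the expected error is at most $2\eps+8\eps$.
\end{proof}

\section{Measuring many colours at once}\label{sect:joint}

Let $X$ and $Y$ be variables of a coupling, and abbreviate $\lambda[X=x,Y=y]$ to $\lambda_{x,y}$ and $\lambda[Y=y]$ to $\lambda_y$. The \emph{pretty good measurement} of $X$ given $Y=y$ is the family $(F_{x|y})_x$ determined, through \ref{D1}, by
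\[
\lambda_{x,y}=\lambda_y^{1/2}F_{x|y}\lambda_y^{1/2}.
\]
By uniqueness, the marginals of the pretty good measurement of a tuple are the pretty good measurements of its entries. The probability of guessing $X$ correctly is
\[
G(X\mid Y)=\sum_{x,y}\lambda_{x,y}(F_{x|y})=\sum_{x,y}\|F_{x|y}\|_{\lambda_y}^2\in[0,1].
\]
This number is unchanged if an independent variable is adjoined to $Y$, or if $X$ and $Y$ are translated in time together.

\begin{lemma}\label{lem:pgm}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(D_x^y)_x$ are any measurements, then
\[
G(X\mid Y)\ge2\sum_{x,y}\lambda_{x,y}(D^y_x)-1.
\]
\item Suppose that $Y$ is a function of $Y'$, and write $y$ for the value determined by $y'$. Then
\[
\sum_{x,y'}\|F_{x|y'}-F_{x|y}\|^2_{\lambda_{y'}}\le G(X\mid Y')-G(X\mid Y).
\]
\item In the situation of \textup{(ii)}, let $K_{y'}\lambda_y^{1/2}=\lambda_{y'}^{1/2}$ as in \ref{D1}. If $X$ takes values in $\sX$, then
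\[
\sum_{x,y'}\|K_{y'}\lambda_{x,y}K_{y'}^*-\lambda_{x,y'}\|_1\le|\sX|^{1/2}\bigl(G(X\mid Y')-G(X\mid Y)\bigr)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), sum the inequalities
\[
\|F_{x|y}\|^2_{\lambda_y}\ge2\langle F_{x|y},D_x^y\rangle_{\lambda_y}-\|D_x^y\|^2_{\lambda_y}\ge2\lambda_{x,y}(D_x^y)-\lambda_y(D_x^y).
\]
For (ii), expand the squares. The cross terms add up to $-2\sum\lambda_{x,y'}(F_{x|y})=-2G(X\mid Y)$, while $\sum\|F_{x|y}\|^2_{\lambda_{y'}}\le G(X\mid Y)$ by superadditivity. For (iii), observe that
\[
K_{y'}\lambda_{x,y}K_{y'}^*-\lambda_{x,y'}=\lambda_{y'}^{1/2}(F_{x|y}-F_{x|y'})\lambda_{y'}^{1/2},
\]
and apply \ref{D2}, the Cauchy--Schwarz inequality and (ii).
\end{proof}

If $\Gamma$ is a measurement with outcomes in $\sX^I$, we write $\Gamma_{i,x}$ for the sum of its elements over the outcomes with $i$th entry $x$. The essential feature of the next result is that $L$ does not depend on the family of colours.

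\begin{prop}\label{prop:joint}
Let $X$ be a variable of a stationary coupling and let $c\colon\sX\to\sC$ be an $\eps$-colouring of $X$, where $0<\eps\le\frac12$. There is $L\in\N$ such that, for every finite family of colours $(w_i)_{i\in I}$, there are $L'\ge L$ and infinitely many $\Lambda\in\N$ with the following property.

Let the times $r_1,\dots,r_{L'}$ and $t_i$, $i\in I$, be independent and uniform on $\{1,\dots,\Lambda\}$, and put $Z=(X_{r_1},\dots,X_{r_L})$. Then there are measurements $\Gamma^z$, $z\in\sX^L$, which have outcomes in $\sX^I$ and depend on the times, such that for every $i\in I$,
\[
\E\sum_z\sum_{x\in c^{-1}(w_i)}\lambda[Z=z,X_{t_i}=x](1-\Gamma^z_{i,x})\le\epsilon(w_i).
\]
Here $\E$ is the average over the times, and the $\epsilon(w)\ge0$ satisfy $\sum_{w\in\sC}\epsilon(w)\le11\eps$.
\end{prop}

\begin{proof}
A \emph{perturbed colour} of $X_t$ is an auxiliary variable $\tilde C$ that equals $c(X_t)$ with probability $1-\eps$, and is otherwise drawn uniformly from $\sC$, these choices being independent of everything else. By Lemma~\ref{lem:pgm}(i), $G(X_t\mid\tilde C)\ge2(1-\eps)^2-1\ge1-4\eps$.

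For independent uniform times $t,r_1,r_2,\dots$ in $\{1,\dots,\Lambda\}$, put
\begin{align*}
f_\Lambda(l)&=\E\,G(X_t\mid X_{r_1},\dots,X_{r_l}),\\
g_\Lambda(l)&=\E\,G(X_t\mid\tilde C,X_{r_1},\dots,X_{r_l}).
\end{align*}
By Lemma~\ref{lem:pgm}(ii), these are nondecreasing functions of $l$ with values in $[0,1]$. Pass to a subsequence of $\Lambda$ along which they converge pointwise to functions $f$ and $g$. Choose $L$ with $\sup f-f(L)<\eps^2/|\sX|$.

Now let $(w_i)_{i\in I}$ be given, and put $n=|I|$ and $\kappa=(\eps/|\sC|)^n$. Choose $L'\ge L$ with $\sup g-g(L')<\kappa\eps^2/|\sC|^2$. For all large $\Lambda$ in the subsequence,
\begin{equation}\label{eq:saturation}
f_\Lambda(L')-f_\Lambda(L)\le\frac{\eps^2}{|\sX|},\qquad g_\Lambda(L'+n-1)-g_\Lambda(L')\le\frac{\kappa\eps^2}{|\sC|^2}.
\end{equation}
Put $Z'=(X_{r_1},\dots,X_{r_{L'}})$. We first construct a measurement that is allowed to depend on $Z'$.

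Let $\tilde C_i$ be independently perturbed colours of the $X_{t_i}$. Let $\Xi^{z'}$ be the pretty good measurement of $(X_{t_i})_{i\in I}$, given that $Z'=z'$ and $\tilde C_j=w_j$ for all $j$. Fix $i$, and let $(F^{z'}_x)_x$ be the pretty good measurement of $X_{t_i}$, given only that $Z'=z'$ and $\tilde C_i=w_i$. The two conditioning functionals are
\[
\rho_{z'}=\lambda[Z'=z',\ \tilde C_j=w_j\text{ for all }j],\qquad\psi_{z'}=\lambda[Z'=z',\ \tilde C_i=w_i].
\]
They satisfy $\rho_{z'}\ge\kappa\psi_{z'}$, since the colours $w_j$, $j\ne i$, may all be produced by the perturbation. The variables $\tilde C_j$ are functions of the $X_{t_j}$ and of independent randomness, and all the times are independent and identically distributed. Therefore \ref{D2}, Lemma~\ref{lem:pgm}(ii) and \eqref{eq:saturation} give
\[
\E\sum_{z',x}\|\Xi^{z'}_{i,x}-F^{z'}_x\|^2_{\psi_{z'}}\le\kappa^{-1}\bigl(g_\Lambda(L'+n-1)-g_\Lambda(L')\bigr)\le\frac{\eps^2}{|\sC|^2}.
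\]
Since $\lambda[Z'=z',\tilde C_i=w_i,X_{t_i}=x]=\langle F_x^{z'},\cdot\,\rangle_{\psi_{z'}}$ and $\sum_{z',x}\|F_x^{z'}\|^2_{\psi_{z'}}\le1$, the Cauchy--Schwarz inequality yields
\[
\E\sum_{z',x}\lambda[Z'=z',\tilde C_i=w_i,X_{t_i}=x](1-\Xi^{z'}_{i,x})\le\epsilon_1(w_i)+\frac\eps{|\sC|}.
\]
Here $\epsilon_1(w)$ is the expected probability that $\tilde C=w$ and the pretty good measurement of $X_t$ given $(\tilde C,Z')$ guesses wrongly. Thus $\sum_w\epsilon_1(w)=1-g_\Lambda(L')\le4\eps$. The colour is left unperturbed with probability $1-\eps\ge\frac12$, so
\begin{equation}\label{eq:withZprime}
\E\sum_{z'}\sum_{x\in c^{-1}(w_i)}\lambda[Z'=z',X_{t_i}=x](1-\Xi^{z'}_{i,x})\le2\epsilon_1(w_i)+\frac{2\eps}{|\sC|}.
\end{equation}

It remains to remove the dependence on $Z'$, which we do by recovering $Z'$ from $A$. For $z'$ extending $z$, define $K_{z'}$ by $K_{z'}\lambda[Z=z]^{1/2}=\lambda[Z'=z']^{1/2}$. By \ref{D1}, the sum of the $K_{z'}^*K_{z'}$ over these $z'$ is at most $1$. Hence
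\[
\Gamma^z=\sum_{z'\text{ extending }z}K_{z'}^*\,\Xi^{z'}K_{z'}
\]
is a measurement. Its expected error on the event $c(X_{t_i})=w_i$ exceeds the left-hand side of \eqref{eq:withZprime} by at most $\epsilon_2(w_i)$, where
\[
\epsilon_2(w)=\E\sum_{z'}\sum_{x\in c^{-1}(w)}\bigl\|K_{z'}\lambda[Z=z,X_t=x]K_{z'}^*-\lambda[Z'=z',X_t=x]\bigr\|_1.
\]
By Lemma~\ref{lem:pgm}(iii) and \eqref{eq:saturation}, $\sum_w\epsilon_2(w)\le\eps$. So we can take $\epsilon(w)=2\epsilon_1(w)+2\eps/|\sC|+\epsilon_2(w)$.
\end{proof}

\section{A variational principle for dynamical entropy}\label{sect:variational}

\begin{theorem}\label{thm:main}
Let $\xi$ be a noisy process and $\eps_0>0$. There are an enlargement of the coupling, a variable $Y$ and a commutative channel $\gamma$ such that
\[
h(Y)-H(Y\mid\gamma)\ge h(\xi)-H(\xi\mid A)-\eps_0.
\]
\end{theorem}

\begin{proof}
Let $0<\eps<1/20$ and put $a=2\log(1/\eps)$. Take $\Theta$ and $R_\theta$ from Proposition~\ref{prop:list}, and let $|\Theta|$ be the number of values of $\Theta$. Below, constants in $O(\cdot)$ depend only on $|\sS|$, and $o(1)$ refers to $k\to\infty$ with $\eps$ and $\Theta$ fixed.

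Let $\mu_\omega$ be the ergodic component of $\omega\in\Omega$, and let $h_\omega$ be the entropy of $\xi$ under $\mu_\omega$. We will use the formula $h(\xi)=\int h_\omega\,d\mu$ and the Shannon--McMillan--Breiman theorem (see \cite{Downarowicz}). The event $\Omega_0=\{h_\omega>R_\Theta\}$ is invariant, and
\begin{equation}\label{eq:target}
\int_{\Omega_0}(h_\omega-R_\Theta)\,d\mu\ge h(\xi)-H(\xi\mid A)-\eps.
\end{equation}

\emph{Step 1: blocks, labels and slots.} Let $k$ be large. Consider the \emph{block} variable $X=(\Theta,\xi_{[0,k-1]})$, with values in $\sX$, and its $10\eps$-colouring $c\colon\sX\to\sC$ from Corollary~\ref{cor:colour}. Each colour $w$ determines a value $\theta(w)$ of $\Theta$, and each value $\theta$ has $N_\theta$ colours. Let $L$ be given by Proposition~\ref{prop:joint} and put $\sZ=\sX^L$.

For a second length $k'$, consider the \emph{label} variable $V=(\Theta,\xi_{[0,k'-1]})$, and put
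\[
q_\theta=\frac{\eps e^{-k'R_\theta}}{|\sZ||\Theta|},\qquad m_\theta=\lceil a/q_\theta\rceil.
\]
Thus $a\le m_\theta q_\theta\le a+1$, and $\frac1{k'}\log m_\theta\to R_\theta$ as $k'\to\infty$. By the Shannon--McMillan--Breiman theorem, we can fix $k'$ so large that
\begin{equation}\label{eq:spread}
\int_{\Omega_0}\min\bigl\{1,m_\Theta\,\mu_\omega(V=V(\omega))\bigr\}\,d\mu(\omega)<\eps.
\end{equation}
We also require that Proposition~\ref{prop:list} applies to $k'$. It then provides projections $P_v$, indexed by the values $v$ of $V$.

Let $(w_i)_{i\in I}$ be a family in which each colour $w$ occurs exactly $m_{\theta(w)}$ times. We call the elements of $I$ \emph{slots} and write $\theta(i)=\theta(w_i)$. For a large $\Lambda$, Proposition~\ref{prop:joint} provides random times, a variable $Z$, measurements $\Gamma^z$ and numbers $\epsilon(w)$ with $\sum_w\epsilon(w)\le110\eps$.

Independently of the times, choose a random map $g$ from the values of $V$ to $\sZ\cup\{*\}$. Its values are independent, and $g(\theta,u)$ equals each $z\in\sZ$ with probability $q_\theta$. From now on, $\E$ denotes the average over the times and $g$. Say that $j\in\zz$ is \emph{active} if $g(V_j)=Z_j$. At an active time, therefore, the label determines the variable needed to select a measurement $\Gamma^z$.

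\emph{Step 2: most blocks find a slot.} Call a slot $i$ \emph{available} to $b\in\zz$ if $w_i=c(X_b)$ and $b-t_i$ is active. We claim that, for large $\Lambda$,
\begin{equation}\label{eq:cover}
\E\,\mu\bigl(\Omega_0\cap\{\text{no slot is available to }0\}\bigr)\le3\eps.
\end{equation}
Fix $\omega$, and write $m=m_{\Theta(\omega)}$ and $q=q_{\Theta(\omega)}$. As $i$ runs over the $m$ slots of colour $c(X_0(\omega))$, the labels $V_{-t_i}(\omega)$ are independent samples from the empirical distribution $p_\Lambda$ of $V_{-1}(\omega),\dots,V_{-\Lambda}(\omega)$. A given sample coincides with another one with probability at most
\[
\tau_\Lambda(\omega)=\sum_vp_\Lambda(v)\min\{1,mp_\Lambda(v)\}.
\]
By Markov's inequality, there are at least $m/2$ distinct labels except with probability $2\tau_\Lambda(\omega)$. Distinct labels have independent images under $g$. So if there are $m/2$ of them, the probability that no slot is available is at most $(1-q)^{m/2}\le e^{-a/2}=\eps$. By the pointwise ergodic theorem, $p_\Lambda$ converges to the distribution of $V$ under $\mu_\omega$. Hence $\int_{\Omega_0}\tau_\Lambda\,d\mu$ converges to the left-hand side of \eqref{eq:spread}. This proves \eqref{eq:cover}, and we fix such a $\Lambda$.

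\emph{Step 3: the measurement.} Define a measurement $\Pi$ with outcomes in $\sX^I$ by
\[
B=\eps+\sum_{g(v)\ne*}P_v,\qquad\Pi=\sum_{g(v)\ne*}B^{-1/2}P_v\,\Gamma^{g(v)}P_vB^{-1/2}.
\]
Suppose that $g(v)=z\in\sZ$, and abbreviate $P=P_v$ and $\Gamma=\Gamma^z_{i,x}$. Since $P(1-\Gamma)P\le2(1-\Gamma)+2(1-P)$, applying \eqref{eq:HN} to $P\Gamma P$ gives
\begin{align}
1-\Pi_{i,x}&\le2(1-P)+4(B-P)+6P(1-\Gamma)P\notag\\
&\le14(1-P)+4(B-P)+12(1-\Gamma).\label{eq:operror}
\end{align}
Conditionally on $g(v)=z$, the expectation of $B-P_v$ is at most
\[
\eps+\sum_\theta|\sZ|q_\theta e^{k'R_\theta}=2\eps.
\]

Let $\err_i$ be the probability that $0$ is active, $c(X_{t_i})=w_i$, and the $i$th entry of the outcome of $\Pi$ is not $X_{t_i}$. That is,
\[
\err_i=\sum_{v,z}1_{\{g(v)=z\}}\sum_{x\in c^{-1}(w_i)}\lambda[V=v,Z=z,X_{t_i}=x](1-\Pi_{i,x}).
\]
Only labels $v$ with first entry $\theta(i)$ contribute, and the $\Gamma^z$ do not depend on $g$. Averaging \eqref{eq:operror}, we obtain
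\[
\E\err_i\le q_{\theta(i)}\bigl(14\epsilon_3(w_i)+8\eps\,\mu(c(X)=w_i)+12\epsilon(w_i)\bigr),
\]
where
\[
\epsilon_3(w)=\frac1\Lambda\sum_{t=1}^\Lambda\sum_v\lambda[V=v,c(X_t)=w](1-P_v).
\]
We have $\sum_w\epsilon_3(w)\le\eps$ by Proposition~\ref{prop:list}. Since $m_\theta q_\theta\le a+1$, it follows that
\begin{equation}\label{eq:errors}
\E\sum_{i\in I}\err_i=O(a\eps).
\end{equation}

\emph{Step 4: the recoded process.} Order the slots, and adjoin a phase $\phi$ of period $k$. On $\Omega_0$, let each $b\in\phi$ \emph{choose} the first slot available to it, if there is one. Outside $\Omega_0$, no slots are chosen. Define a stationary process $Y_j=(Y_{j,i})_{i\in I}$ by
\[
Y_{j,i}=\begin{cases}X_{j+t_i}&\text{if $j+t_i$ lies in $\phi$ and chooses the slot $i$,}\\ *&\text{otherwise.}\end{cases}
\]
Also put $W_b=X_b$ if $\omega\in\Omega_0$, $b\in\phi$ and no slot is available to $b$, and put $W_b=*$ otherwise.

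The blocks starting in $\phi$ tile $\zz$, and on $\Omega_0$ each of them is recorded in $Y$ or in $W$. So $(Y,W)$ determines the process that equals $\xi$ on $\Omega_0$ and $*$ elsewhere. Consequently $\int_{\Omega_0}h_\omega\,d\mu\le h(Y)+H(W)$. By \eqref{eq:cover}, $\E\,\mu(W\ne*)\le3\eps/k$, while $\log|\sX|=k\log|\sS|+\log|\Theta|$. Therefore
\begin{equation}\label{eq:hY}
\E\,h(Y)\ge\int_{\Omega_0}h_\omega\,d\mu-O(\eps)-o(1).
\end{equation}

\emph{Step 5: the conditional entropy.} Let $\Theta'=\Theta$ if $0$ is active and $\Theta'=*$ otherwise, and let $O_i$ be the indicator of the event $Y_{0,i}\ne*$. Writing $\Pi$ also for the outcome of the measurement, we have
\begin{equation}\label{eq:three}
H(Y\mid\Pi)\le H(\Theta')+\sum_iH(O_i\mid\Theta')+\sum_iH(Y_{0,i}\mid O_i,\Pi).
\end{equation}
We estimate the three terms in turn. Put $\beta_\theta=\mu(\Theta'=\theta)$ and $u_i=\mu(O_i=1)$. Then $\E\beta_\theta=q_\theta\mu(\Theta=\theta)$. Since each block chooses at most one slot, stationarity gives
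\begin{equation}\label{eq:usage}
\sum_{\theta(i)=\theta}u_i\le\frac1k\mu(\Omega_0\cap\{\Theta=\theta\}).
\end{equation}

First, $\E\sum_\theta\beta_\theta\le\eps/|\Theta|$, so $\E H(\Theta')\le\eta(\eps)+\eps$.

Next, $O_i=1$ implies that $\Theta'=\theta(i)$. Hence, for $\theta=\theta(i)$ and any $y>0$,
\[
H(O_i\mid\Theta')=\beta_\theta\,\eta(u_i/\beta_\theta)\le u_i\log(e\beta_\theta/u_i)\le u_i\log y+\beta_\theta/y.
\]
Take $y=k(a+1)N_\theta$. There are $N_\theta m_\theta$ slots with $\theta(i)=\theta$, so \eqref{eq:usage} gives
\begin{align*}
\E\sum_iH(O_i\mid\Theta')&\le\frac1k\int_{\Omega_0}\log\bigl(k(a+1)N_\Theta\bigr)\,d\mu+\frac1k\\
&\le\int_{\Omega_0}R_\Theta\,d\mu+o(1).
\end{align*}

Finally, $O_i=1$ implies that $0$ is active, $c(X_{t_i})=w_i$ and $t_i\in\phi$. As the phase is independent of the rest of the coupling, the probability that $O_i=1$ and the $i$th entry of $\Pi$ is wrong is at most $\err_i/k$. By Fano's inequality, \eqref{eq:usage} and \eqref{eq:errors},
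\[
\E\sum_iH(Y_{0,i}\mid O_i,\Pi)\le\frac{\log2}k+\frac{\log|\sX|}k\,\E\sum_i\err_i=O(a\eps)+o(1).
\]

Substituting these estimates in \eqref{eq:three}, and using \eqref{eq:hY} and \eqref{eq:target}, we arrive at
\[
\E\bigl(h(Y)-H(Y\mid\Pi)\bigr)\ge h(\xi)-H(\xi\mid A)-O(\eps\log(1/\eps))-o(1).
\]
Choose $\eps$ and then $k$ so that the error terms total less than $\eps_0/2$. Fix a realisation of the times and of $g$ for which $h(Y)-H(Y\mid\Pi)$ is at least its average.

It remains to move $\Pi$ from $M$ into $A$. By Kaplansky's density theorem, the column contraction with entries $\Pi_x^{1/2}$, $x\in\sX^I$, is a strong limit of column contractions over $A$. So $\Pi$ is a weak$^*$ limit of measurements in $A$. Since $H(Y\mid\Pi)$ depends continuously on the joint distribution of $Y$ and the outcome, one of these measurements defines the required channel $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
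Noisy processes suffice to compute $h^\ST_\varphi(\alpha)$. So Theorem~\ref{thm:main}, \eqref{eq:lower} and Proposition~\ref{prop:easy} give
\[
h^\ST_\varphi(\alpha)\le\sup_{\gamma\text{ commutative}}h_\varphi(\gamma;\alpha)\le h_\varphi(\alpha)\le h^\ST_\varphi(\alpha).\qedhere
\]
\end{proof}

\section{Permanence properties}\label{sect:permanence}

By Theorem~\ref{thm:A} and Lemma~\ref{lem:rate}, $h_\varphi(\alpha)$ is the supremum of the numbers $h(\xi)-h(\xi\mid A)$. This description is all that is needed for Theorem~\ref{thm:B}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) The symmetry of $H_\varphi$ gives $h_\varphi(\alpha^{-1})=h_\varphi(\alpha)$, so we may assume that $k\ge1$. Its monotonicity gives $h_\varphi(\gamma;\alpha^k)\le kh_\varphi(\gamma;\alpha)$ for every channel $\gamma$. Conversely, a stationary coupling for $(\alpha,T)$ is one for $(\alpha^k,T^k)$. Replacing $\xi$ by $\xi_{[0,k-1]}$ and $T$ by $T^k$ multiplies both $h(\xi)$ and $h(\xi\mid A)$ by $k$.

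(ii) Let $\varphi=p\varphi_1+(1-p)\varphi_2$, and take couplings of $\varphi_1$ and $\varphi_2$ with variables $\xi^{(1)}$ and $\xi^{(2)}$. Their mixture on the disjoint union is a coupling of $\varphi$. It carries a variable $\xi$ with $h(\xi)=ph(\xi^{(1)})+(1-p)h(\xi^{(2)})$. Conditioning on the summand costs at most $\log2$ for a block of any length, so
\[
h(\xi\mid A)\le ph(\xi^{(1)}\mid A)+(1-p)h(\xi^{(2)}\mid A).
\]

(iii) Put $A_1=A\otimes L^\infty(\Omega',\nu)$. For the lower bound, take the product of a coupling of $A$ with the diagonal self-coupling of $(\Omega',\nu)$. If $\xi$ and $\kappa$ are variables of the two factors, then $h(\xi,\kappa)=h(\xi)+h(\kappa)$ and $H(\xi,\kappa\mid A_1)\le H(\xi\mid A)$.

For the upper bound, let $\xi$ be a variable of a stationary coupling of $A_1$, and let $\eps>0$. By martingale convergence of relative entropy \cite[Chapter 5]{OP}, there is a variable $\kappa$ on $\Omega'$ with $H(\xi\mid A,\kappa)\le H(\xi\mid A_1)+\eps$. The process $(\xi,\kappa)$ is stationarily coupled to $A$, and $h(\xi,\kappa\mid A)\le h(\kappa)+H(\xi\mid A,\kappa)$. Hence
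\begin{align*}
h(\xi)-H(\xi\mid A_1)&\le h(\xi,\kappa)-h(\xi,\kappa\mid A)+h(\kappa)+\eps\\
&\le h_\varphi(\alpha)+h_\nu(S)+\eps.
\end{align*}
Theorem~\ref{thm:A}, applied to $A_1$, completes the proof.
\end{proof}

\section{Open questions}\label{sect:questions}

The proof of Theorem~\ref{thm:A} suggests some further problems.

\begin{enumerate}
\item Suppose that $A$ is a finite von Neumann algebra and $\varphi$ is a faithful normal trace. Can the measurements in Theorem~\ref{thm:A} be chosen to consist of projections? If so, then the original entropy of \cite{CS} agrees with $h_\varphi(\alpha)$ without hyperfiniteness, and is computed by abelian subalgebras.

\item Does Theorem~\ref{thm:A} hold for actions of countable amenable groups? The argument in Section~\ref{sect:joint} does not use the order on $\zz$, but the proof of Proposition~\ref{prop:list} does.

\item Our argument gives no effective bound on the number of outcomes of a measurement that detects the entropy up to a prescribed error. Is there such a bound in terms of the alphabet of $\xi$ and the error alone?
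\end{enumerate}

\end{document}
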